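\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\p}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\R}{\mathbb R}
\newcommand{\MM}{\mathcal M}
\newcommand{\gm}{g_{\mathrm{mod}}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\dVol}{dVol}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\title[The Hodge-Laplacian on crossing cusp edge spaces]{Self-adjointness and spectral theory of the Hodge-Laplacian on crossing cusp edge spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

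\begin{abstract}
A crossing cusp edge space is locally asymptotic to a product of metric horns and a Euclidean ball. We give a necessary and sufficient condition, in each form degree, for its Hodge-Laplacian to be essentially self-adjoint. The condition involves only the cohomology of the links and the orders of the horns, and no derivative of the metric is assumed to be controlled. The Friedrichs extension always has discrete spectrum and obeys Weyl's law, with remainder $O(\lambda^{n-1})$ if the metric is conormal. In particular, the Weil-Petersson Hodge-Laplacian is essentially self-adjoint, and has this Weyl law, in every degree on every Riemann moduli space $\MM_{\gamma,\ell}$.
\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be an oriented Riemannian $n$-manifold which is the regular part of a compact space $X$. We call $X$ a \emph{crossing cusp edge space} if near each singular point the metric can be written
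\begin{equation}\label{eq:intro}
g=h(y)+\sum_{i=1}^m\bigl(dx_i^2+x_i^{2k_i}\kappa_i(y)\bigr)+\wt g,\qquad k_i>1 .
\end{equation}
Here $h$ is a metric on the stratum through the point, $\kappa_i(y)$ is a family of metrics on a closed manifold $Z_i$, and the pointwise norm of $\wt g$ is at most $\omega(|x|)$, where $\omega(r)\to0$ as $r\to0$. The pairs $(Z_i,k_i)$ are the \emph{types} of $X$, and $m$ is the \emph{depth} of the point. We say that $g$ is \emph{Dini} at the point if $\int_0\omega(r)\,dr/r<\infty$. Precise definitions are in \S\ref{sec:geometry}. The incomplete cusp edge spaces of Gell-Redman and Swoboda \cite{GS} are examples of depth one with $\omega(r)=Cr^k$. The Weil-Petersson metric has this form at every depth, with the single type $(S^1,3)$.

We study the Hodge-Laplacian $\Delta=d\delta+\delta d$ on compactly supported smooth $p$-forms on $M$. For a type $(Z,k)$ put
\[
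f=\dim Z,\qquad b=n-1-f,\qquad c_q=k(f/2-q),
\]
and let $\nu_p(Z,k)$ be the least element of the set
\begin{equation}\label{eq:nu}
\bigl\{|c_j-\tfrac12| : H^j(Z)\ne0,\ p-b\le j\le p\bigr\}\cup
\bigl\{|c_{j-1}+\tfrac12| : H^{j-1}(Z)\neq0,\ p-b\le j\le p\bigr\},
\end{equation}
or $\infty$ if the set is empty. Cohomology has real coefficients. Since $k>1$, either $c_q=0$ or $|c_q|>1/2$. Hence $\nu_p(Z,k)>0$ always.

\begin{theorem}\label{thm:main}
Let $X$ be a compact crossing cusp edge space and fix a degree $p$. Assume that $g$ is Dini at those points of depth one, if any, whose type has $\nu_p=1$. Then $\Delta$ is essentially self-adjoint on $p$-forms if and only if
\begin{equation}\label{eq:criterion}
\nu_p(Z,k)\ge1\quad\text{for every type }(Z,k).
\end{equation}
In particular, if $g$ is Dini at all points of depth one, then $\Delta$ is essentially self-adjoint on forms of all degrees if and only if every type satisfies
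\begin{equation}\label{eq:alldegrees}
k\,|f-2q|\ge3\quad\text{whenever }H^q(Z)\ne0 .
\end{equation}
\end{theorem}

The second statement follows from the first, because $|c_q-\frac12|$ and $|c_q+\frac12|$ are both at least $1$ exactly when $|c_q|\ge\frac32$.

The main theorem of \cite{GS} gives essential self-adjointness in depth one, for a polyhomogeneous error $\wt g=O(x^k)$, when $k\ge3$ and the Witt condition holds ($f$ is odd or $H^{f/2}(Z)=0$). These hypotheses imply \eqref{eq:alldegrees}. Theorem \ref{thm:main} allows crossings of any depth, drops all conditions on derivatives of $\wt g$, and gives the exact range of $k$. It shows that the Witt condition is necessary. For Witt links, $k\geq3$ is necessary only when $f$ is odd and $H^{(f-1)/2}(Z)\neq0$. For even-dimensional Witt links $k\ge3/2$ suffices, and for spheres of dimension at least three every $k>1$ does.

Our second result needs no condition on the types. Let $L$ be the Friedrichs extension of $\Delta$ on $p$-forms, and put $\Theta_{n,p}=\binom np(2\pi)^{-n}|B^n|$, where $B^n$ is the Euclidean unit ball. We call $g$ \emph{conormal} if its coefficients have bounded derivatives of all orders with respect to $x_i\p_{x_i}$, $\p_y$, $\p_z$. The metrics of \cite{GS} are conormal.

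\begin{theorem}\label{thm:weyl}
On a compact crossing cusp edge space $L$ has discrete spectrum. The number $N(\lambda)$ of its eigenvalues below $\lambda^2$ is $\Theta_{n,p}\Vol(M)\lambda^n+o(\lambda^n)$. If $g$ is conormal, then
\begin{equation}\label{eq:weyl}
N(\lambda)=\Theta_{n,p}\Vol(M)\,\lambda^n+O(\lambda^{n-1}).
\end{equation}
\end{theorem}

The principal application is to the moduli space $\MM_{\gamma,\ell}$ of Riemann surfaces of genus $\gamma$ with $\ell$ marked points. Smooth forms on this orbifold are the smooth forms on Teichm\"uller space that are invariant under the mapping class group.

\begin{theorem}\label{thm:moduli}
Let $n=6\gamma-6+2\ell>0$ and $0\le p\le n$. The Weil-Petersson Hodge-Laplacian is essentially self-adjoint on the compactly supported smooth $p$-forms on $\MM_{\gamma,\ell}$. Its spectrum is discrete and satisfies \eqref{eq:weyl}. Every $L^2$ solution of $\Delta u=0$ is closed and coclosed, and the space of such $p$-forms is isomorphic to $H^p(\overline{\MM}_{\gamma,\ell})$, the cohomology of the Deligne-Mumford compactification.
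\end{theorem}

For functions on $\MM_\gamma$, Ji, Mazzeo, M\"uller and Vasy \cite{JMMV} proved essential self-adjointness and Weyl's law with remainder $o(\lambda^n)$. Their work covers crossing cusp edges with circle links and $k\ge3$. For forms, \cite{GS} treats $\MM_{1,1}$ and $\MM_{0,4}$, where no divisors cross. Liu \cite{Liu} has since extended the heat kernel method of \cite{GS} to Dirac operators with invertible boundary family and proved index and signature formulas, again in depth one. We know of no earlier self-adjointness theorem for the Laplacian on forms of all degrees at crossing cusp edges, and \eqref{eq:weyl} on moduli space appears to be new even for functions. The final isomorphism in Theorem \ref{thm:moduli} relies on the computation of Weil-Petersson $L^2$-cohomology by Saper \cite{Sa} and Ji and Zucker \cite{JZ}.

We work with the quadratic form
\[
Q(u)=\|du\|^2+\|\delta u\|^2,\qquad Q^\Lambda(u)=Q(u)+\Lambda\|u\|^2 ,
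\]
and with the completion $H^1_0$ of the compactly supported smooth $p$-forms with respect to $Q^1$. A \emph{cutoff} is a continuous compactly supported function on $X$ which is locally Lipschitz on $M$ with bounded gradient. It need not vanish on the singular set. Sufficiency in Theorem \ref{thm:main} comes from the following local statement.

\begin{theorem}\label{thm:local}
Let $X$ be a crossing cusp edge space, not necessarily compact, which satisfies \eqref{eq:criterion} and the Dini hypothesis of Theorem \ref{thm:main}. If $u$ is a smooth $p$-form on $M$ with $u,\Delta u\in L^2$, then $\chi u\in H_0^1$ for every cutoff $\chi$.
\end{theorem}

\begin{proof}[Proof of sufficiency in Theorem \ref{thm:main}, using Theorem \ref{thm:local}]
Since $\Delta\ge0$, it is enough to show that an $L^2$ solution of $(\Delta+1)u=0$ vanishes. Such a $u$ is smooth. As $X$ is compact we may take $\chi=1$, so $u\in H^1_0$. The equation says that $u$ is $Q^1$-orthogonal to a dense subspace of $H^1_0$. Hence $u=0$.
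\end{proof}

Theorem \ref{thm:local} rests on two observations. First, the constant in a Hardy inequality for $Q$ changes by $O(\epsilon)$ when the metric changes by $\epsilon$ in the uniform norm, even though $\delta$ contains derivatives of the metric. So we only ever compute on Riemannian products. Second, crossings are never critical. The critical inequality is $Q\gtrsim r^{-2}$ with constant $1$, where $r$ is the distance to the stratum. For the Weil-Petersson metric the constant along a divisor is exactly $1$, but where $m$ divisors meet it is at least $m^2-o(1)$. The strata can therefore be removed one at a time, and the delicate estimate in depth one need not be uniform up to the corners. The method does not give the expansions of the heat kernel and of harmonic forms obtained in \cite{GS}.

Several ingredients come from earlier work. Hardy inequalities are central to \cite{JMMV}. The passage from a critical Hardy inequality to self-adjointness by an Agmon estimate follows Nenciu and Nenciu \cite{NN}; see also \cite{CT,PRS}. Comparing Hodge theories of uniformly close metrics through the metric-independent operator $d$ goes back to Dodziuk \cite{Do} and Teleman \cite{Te}. Separation of variables on a single horn is classical \cite{Ch,Br,LP}, and self-adjoint extensions for isolated horns are studied in \cite{Sp}. Integrating a rescaled local Weyl law is a device used by Seeley \cite{Se} near a smooth boundary. For scalar Weyl laws on other singular manifolds see \cite{CPR}.

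\tableofcontents

\section{Crossing cusp edge differential geometry}\label{sec:geometry}

Let $X=M\sqcup Y_1\sqcup\dots\sqcup Y_N$ be a locally compact, second countable Hausdorff space. We assume that $M$ is open and dense, and is an oriented $n$-manifold with a smooth metric $g$. Each point of $Y_1$ carries a type $(Z,k)$, where $Z$ is a closed manifold of positive dimension and $k>1$ is real. Write $C_\epsilon(Z)=([0,\epsilon)_x\times Z)/(\{0\}\times Z)$.

We call $X$ a \textbf{crossing cusp edge space} if each point of $Y_m$ is the center $\{y=0,x=0\}$ of a \emph{chart}. This is an identification of a neighborhood of the point with
\[
V\times C_\epsilon(Z_1)\times\dots\times C_\epsilon(Z_m),
\]
where $V$ is a Euclidean ball (possibly a point) with coordinates $y$, such that the following hold.
\begin{enumerate}
\item $M$ corresponds diffeomorphically to the set where all $x_i>0$, and $Y_j$ to the set where exactly $j$ of the $x_i$ vanish. The points where $x_i$ alone vanishes have type $(Z_i,k_i)$.
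\item There are a smooth metric $h$ on $V$, smooth families $\kappa_i(y)$ of metrics on $Z_i$, and a nondecreasing function $\omega$ with $\omega(0+)=0$, such that with $r=(\sum x_i^2)^{1/2}$,
\begin{equation}\label{eq:metric}
|g-\gm|_{\gm}\le\omega(r),\qquad \gm=h(y)+\sum_i\bigl(dx_i^2+x_i^{2k_i}\kappa_i(y)\bigr).
\end{equation}
\end{enumerate}
A nonnegative nondecreasing function $\omega$ is \emph{Dini} if $\int_0\omega(r)\,dr/r<\infty$. The metric is \textbf{Dini} at a point if a chart centered there can be chosen with $\omega$ Dini. It is \textbf{conormal} if the charts can be chosen so that the coefficients of $g$ in the coframe $dy$, $dx_i$, $x_i^{k_i}dz_i$ stay bounded under repeated application of $x_i\p_{x_i}$, $\p_y$, $\p_{z_i}$. Here $z_i$ are local coordinates on $Z_i$. Bounded polyhomogeneous coefficients have this property.

All forms are real. ``Compactly supported in $U$'' means compactly supported in $U\cap M$, when said of a form. With $\eth=d+\delta$ we have $Q(u)=\|\eth u\|^2$ on $p$-forms, and $|[\eth,\phi]u|=|d\phi||u|$ for a function $\phi$. Thus multiplication by a bounded function with bounded gradient preserves $H^1_0$. Expanding $\eth(\phi u)$ gives the standard identities
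\begin{align}
Q(\phi u)&=\la\eth u,\eth(\phi^2u)\ra+\bigl\||d\phi|u\bigr\|^2,\label{eq:agmon}\\
\sum_jQ(\phi_ju)&=Q(u)+\sum_j\bigl\||d\phi_j|u\bigr\|^2\qquad\text{if }\sum_j\phi_j^2=1.\label{eq:ims}
\end{align}

\subsection{The product model}
Freezing $h$ and the $\kappa_i$ at a point $y'\in V$ gives a Riemannian product metric $g_{y'}$ on
\[
\Omega_\infty=\R^{\dim V}\times\prod_i\bigl((0,\infty)\times Z_i\bigr).
\]
Given a form $u$, let $\hat u$ be obtained by multiplying its component of degree $(q_1,\dots,q_m)$ in the $Z_i$ by $\prod_i x_i^{k_i(f_i/2-q_i)}$, where $f_i=\dim Z_i$. The map $u\mapsto\hat u$ is unitary from $L^2(g_{y'})$ to $L^2$ of the cylindrical metric $h(y')+\sum(dx_i^2+\kappa_i(y'))$. Norms of expressions in $\hat u$ refer to the latter metric.

\begin{proposition}\label{prop:model}
Let $0<\nu<\infty$ with $\nu\le\nu_p(Z_i,k_i)$ for all $i$. There are $\Lambda,C>0$, locally uniform in $y'$, such that every compactly supported $p$-form on $(\Omega_\infty,g_{y'})$ satisfies
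\begin{align}
Q^\Lambda(u)&\ge\nu^2\sum_i\|u/x_i\|^2,\label{eq:modelhardy}\\
CQ^\Lambda(u)&\ge\|\nabla_y\hat u\|^2+\sum_i\bigl(\|\p_{x_i}\hat u\|^2+\|x_i^{-k_i}\eth_{Z_i}\hat u\|^2\bigr).\label{eq:modelcoercive}
\end{align}
\end{proposition}

\begin{proof}
The Hodge-Laplacian of a product is the sum of those of its factors, and it preserves multidegrees. In a $p$-form, the degree $j$ in a horn of type $(Z,k)$ satisfies $p-b\le j\le p$. So it suffices to treat such $j$-forms on one horn.

Write $\hat u=\alpha+dx\wedge\beta$, where $\alpha$ and $\beta$ are $x$-dependent forms on $Z$ of degrees $j$ and $j-1$. In terms of the pair $(\alpha,\beta)$,
\begin{align*}
\widehat{du}&=\bigl(x^{-k}d_Z\alpha,\ (\p_x-c_j/x)\alpha-x^{-k}d_Z\beta\bigr),\\
\widehat{\delta u}&=\bigl(x^{-k}\delta_Z\alpha-(\p_x+c_{j-1}/x)\beta,\ -x^{-k}\delta_Z\beta\bigr).
\end{align*}
Expand the squares, use $c_{j-1}-c_j=k$, and integrate the cross terms by parts. This gives
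\begin{gather*}
Q(u)=R(u)+\|x^{-k}\eth_Z\hat u\|^2-4k\la x^{-1}\alpha^\perp,x^{-k}d_Z\beta\ra,\\
R(u)=\|(\p_x-c_j/x)\alpha\|^2+\|(\p_x+c_{j-1}/x)\beta\|^2 ,
\end{gather*}
where $\perp$ denotes projection off the harmonic forms of $Z$. The cross term is at most $\frac12\|x^{-k}d_Z\beta\|^2+8k^2\|\alpha^\perp/x\|^2$ in absolute value.

Let $\lambda_1$ be the least positive eigenvalue of $\eth_Z^2$. It is continuous in $y'$, since the kernel has constant dimension. As $k>1$, we can choose $\Lambda$ with $(8k^2+\nu^2)x^{-2}\le\frac14\lambda_1x^{-2k}+\Lambda$ for all $x>0$. Then
\begin{equation}\label{eq:horn}
Q^\Lambda(u)\ge R(u)+\tfrac14\|x^{-k}\eth_Z\hat u\|^2+\nu^2\|\hat u^\perp/x\|^2 .
\end{equation}
The identity $\|(\p_x-c/x)\alpha\|^2=\|\p_x\alpha\|^2+(c^2-c)\|\alpha/x\|^2$ and the one-dimensional Hardy inequality $\|\p_x\alpha\|^2\ge\frac14\|\alpha/x\|^2$ give
\[
R(u)\ge(c_j-\tfrac12)^2\|\alpha/x\|^2+(c_{j-1}+\tfrac12)^2\|\beta/x\|^2 .
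\]
By \eqref{eq:nu} this is at least $\nu^2\|(\hat u-\hat u^\perp)/x\|^2$, which proves \eqref{eq:modelhardy}. Both coefficients in the last display are positive, so $R(u)$ controls $\|\hat u/x\|^2$ and hence $\|\p_x\hat u\|^2$. With \eqref{eq:horn} this proves \eqref{eq:modelcoercive}.
\end{proof}

\section{The Hardy inequality}

\subsection{Comparison of uniformly close metrics}
Let $(\Omega,g_0)$ be any Riemannian $n$-manifold, and let $L_0$ be the Friedrichs extension of its Hodge-Laplacian on $p$-forms. The subscript $0$ refers to $g_0$. Call a positive function $\rho$ a \emph{weight} if it is the increasing limit of nonnegative, compactly supported, $1$-Lipschitz functions on $\Omega$.

\begin{lemma}\label{lem:compare}
Let $\rho$ be a weight, let $\Lambda>0$, and let $u,F$ be compactly supported smooth $p$-forms. Let $g$ be a smooth metric near $\supp u$ with $|g-g_0|_{g_0}\le\epsilon\le\frac12$ on $\supp u$. Put $E=\la F,(L_0+\Lambda)^{-1}F\ra_0^{1/2}$. Then
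\begin{equation}\label{eq:compare}
|\la u,F\ra_0|\le(1+C_n\epsilon)\,Q^\Lambda(u)^{1/2}E+C_n\epsilon\,\|u/\rho\|_0\bigl(\|\rho F\|_0+E\bigr),
\end{equation}
where $Q^\Lambda$ is computed with $g$, and $C_n$ depends only on $n$.
\end{lemma}

\begin{proof}
The form $v=(L_0+\Lambda)^{-1}F$ is smooth and $Q_0^\Lambda(v)=E^2$. Put
\[
\xi=d\delta_0v=F-\delta_0dv-\Lambda v .
\]
We first bound $\rho\xi$. Let $0\le\phi\le\rho$ be compactly supported and $1$-Lipschitz. Since $d\xi=0$,
\[
|\la\phi^2\xi,\delta_0dv\ra_0|=|\la2\phi\,d\phi\wedge\xi,dv\ra_0|\le2E\|\phi\xi\|_0 .
\]
Also
\[
\la\phi^2\xi,v\ra_0=\|\phi\delta_0v\|_0^2-2\la\phi\delta_0v,\iota_{\nabla\phi}v\ra_0\ge-\|v\|_0^2 .
\]
Hence $\|\phi\xi\|_0^2\le\|\phi\xi\|_0(\|\rho F\|_0+2E)+E^2$. Solving this and letting $\phi$ increase to $\rho$, we get
\begin{equation}\label{eq:cacc}
\|\rho\xi\|_0\le\|\rho F\|_0+3E .
\end{equation}

The pointwise inner products and volume densities of $g$ and $g_0$ agree up to a relative error $O(\epsilon)$. So $\la u,\xi\ra_0$ differs from $\la u,\xi\ra_g=\la\delta_gu,\delta_0v\ra_g$ by $O(\epsilon)\|u/\rho\|_0\|\rho\xi\|_0$. Therefore
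\[
\la u,F\ra_0=\la du,dv\ra_0+\la\delta_gu,\delta_0v\ra_g+\Lambda\la u,v\ra_0+O(\epsilon)\|u/\rho\|_0\|\rho\xi\|_0 .
\]
Apply Cauchy-Schwarz to the first three terms and \eqref{eq:cacc} to the last.
\end{proof}

\begin{corollary}\label{cor:stable}
Let $\nu,\Lambda$ be as in Proposition \ref{prop:model}. Let $u$ be a smooth $p$-form, compactly supported in the chart, with $|g-g_{y'}|_{g_{y'}}\le\epsilon\le\frac12$ on $\supp u$. Then, with respect to $g$,
\[
Q^\Lambda(u)\ge(\nu^2-C\epsilon)\sum_i\|u/x_i\|^2,\qquad C=C(n,\nu).
\]
\end{corollary}

\begin{proof}
Take $(\Omega,g_0)=(\Omega_\infty,g_{y'})$ and $\rho=(\sum x_i^{-2})^{-1/2}$. Then $|d\rho|_0^2=\rho^6\sum x_i^{-6}\le1$. The functions $\min(\rho-1/j,\ j-|(x,y)|)_+$, with $y$ measured by $h(y')$, show that $\rho$ is a weight.

Let $F=\rho^{-2}u$ and $A=\|u/\rho\|_0=\|\rho F\|_0$. Inequality \eqref{eq:modelhardy} extends to the form domain of $L_0$, which contains $v=(L_0+\Lambda)^{-1}F$. So $E^2\le A\|v/\rho\|_0\le AE/\nu$, that is, $E\le A/\nu$. Now \eqref{eq:compare} gives
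\[
A^2\le(1+C_n\epsilon)\nu^{-1}Q^\Lambda(u)^{1/2}A+C_n\epsilon(1+\nu^{-1})A^2 .
\]
This proves the claim for small $\epsilon$. For the remaining $\epsilon$ it is trivial once $C$ is large.
\end{proof}

\subsection{Hardy inequalities near a singular point}

\begin{proposition}\label{prop:hardy}
Fix a chart centered at $w_0\in Y_m$.
\begin{enumerate}
\item If $0<\nu<\min_i\nu_p(Z_i,k_i)$, there are $\Lambda$ and a neighborhood $U$ of $w_0$ such that
\begin{equation}\label{eq:hardy}
Q^\Lambda(u)\ge\nu^2\sum_i\|u/x_i\|^2
\end{equation}
for all $p$-forms $u$ compactly supported in $U$.
\item If $m=1$, $\nu_p(Z,k)=1$ and $\omega$ is Dini, there are $\Lambda$, $U$ and a Dini function $\wt\omega$ such that for all such $u$
\begin{equation}\label{eq:critical}
Q^\Lambda(u)\ge\int\frac{1-\wt\omega(x)}{x^2}\,|u|^2 .
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
Part (1) is Corollary \ref{cor:stable} with $y'=0$.

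For (2) we freeze coefficients on small pieces. Choose $\chi\in C_c^\infty((-1,1))$ with $\sum_{j\in\mathbb Z}\chi(s-j)^2=1$, and put $T=\log(1/x)$ and
\[
\phi_{jl}=\chi(\log_2T-j)\prod_{i=1}^b\chi(4^jy_i-l_i),\qquad j\in\mathbb Z,\ l\in\mathbb Z^b .
\]
The squares of these functions sum to $1$, and at most $2^{b+1}$ of them are nonzero at any point. If $U$ is small, only large $j$ and small $4^{-j}l$ occur. On $\supp\phi_{jl}$ we have $2^{j-1}\le T\le2^{j+1}$ and $|y-4^{-j}l|\le C4^{-j}$. There $g$ differs from the frozen metric $g_{4^{-j}l}$ by at most the constant
\[
\epsilon_j=C\bigl(\omega(e^{-2^{j-1}})+4^{-j}\bigr)\le4C\bigl(\omega(x^{1/4})+T^{-2}\bigr).
\]
Moreover $\sum|d\phi_{jl}|^2\le C(x^{-2}T^{-2}+T^4)\le C'x^{-2}T^{-2}$. Apply Corollary \ref{cor:stable} with $\nu=1$ to each $\phi_{jl}u$, and sum using \eqref{eq:ims}. This gives \eqref{eq:critical} with
\[
\wt\omega(x)=C''\bigl(\omega(x^{1/4})+(\log x)^{-2}\bigr),
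\]
which is Dini.
\end{proof}

Since $\nu_p>0$, part (1) holds with some $\nu>0$ in every degree and on every crossing cusp edge space.

\section{Self-adjointness, spectrum and Hodge theory}

\subsection{Forms in the maximal domain}

\begin{proof}[Proof of Theorem \ref{thm:local}]
Call a point of $X$ \emph{good} if $\chi u\in H^1_0$ for some cutoff $\chi$ equal to $1$ near that point. The good set is open and contains $M$. By a partition of unity, $\phi u\in H_0^1$ for each cutoff $\phi$ supported in the good set. For such $\phi$ we also have
\begin{equation}\label{eq:agmon2}
Q(\phi u)=\la\Delta u,\phi^2u\ra+\bigl\||d\phi|u\bigr\|^2 .
\end{equation}
Indeed, take a cutoff $\wt\phi$ supported in the good set and equal to $1$ near $\supp\phi$, and compactly supported smooth forms $u_j\to\wt\phi u$ in $H^1_0$. Pass to the limit in $\la\Delta u,\phi^2u_j\ra=\la\eth u,\eth(\phi^2u_j)\ra$ and use \eqref{eq:agmon}. Since $\phi u_j\to\phi u$, Fatou's lemma also shows that Proposition \ref{prop:hardy} applies to $\phi u$ when $\supp\phi\subset U$.

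We show by induction on $m$ that every $w_0\in Y_m$ is good. In a chart at $w_0$, points with $r>0$ have smaller depth, so they are good. Shrink the chart until $\omega\le\frac12$. Then $|\cdot|_g^2\le\vartheta|\cdot|^2_{\gm}$ on covectors, where $\vartheta=1+2\omega(r)$. We claim that for some neighborhood $U$ of $w_0$ and some Dini function $\eta\le\frac12$,
\begin{equation}\label{eq:hardyr}
Q^\Lambda(v)\ge\int\vartheta\,\frac{(1-\eta(r))^2}{r^2}\,|v|^2
\end{equation}
for $v$ compactly supported in $U$. If $m\geq2$, or if $m=1$ and $\nu_p>1$, we can choose $\nu>1/m$ in \eqref{eq:hardy}. As $\sum x_i^{-2}\ge m^2r^{-2}$, the claim then holds with $\eta=0$. In the remaining case we use a Dini chart, and \eqref{eq:critical} gives the claim with $\eta=\wt\omega+2\omega$.

Fix a cutoff $\chi=\chi_1(y)\chi_2(r)$ supported in $U$ and equal to $1$ near $w_0$, with $\chi_2=1$ for $r\le r_0$. Let $\psi(r)$ be a Lipschitz function with values in $[0,1]$ which vanishes near $0$ and is constant for $r\ge r_0$. Then $\chi\psi$ is supported in the good set, and $d\chi$ is $\gm$-orthogonal to $d\psi$. So \eqref{eq:agmon2} and \eqref{eq:hardyr} give
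\begin{equation}\label{eq:two}
\int\vartheta\,\frac{(1-\eta)^2}{r^2}\,\psi^2|\chi u|^2\le Q^\Lambda(\chi\psi u)\le C_u+\int\vartheta\,(\psi')^2|\chi u|^2,
\end{equation}
with $C_u$ independent of $\psi$.

Put $\Phi(r)=r\exp(-\int_0^r\eta(s)\,ds/s)$. This function is increasing, and $\Phi'=(1-\eta)\Phi/r$ is bounded. For $0<\tau<\epsilon<r_0$ use
\[
\psi=\bigl(\min(\Phi(r),\Phi(\epsilon))-\Phi(\tau)\bigr)_+\big/\Phi(\epsilon)
\]
in \eqref{eq:two}, and let $\tau\to0$. In the limit, the region $r<\epsilon$ contributes the same amount to the first and last integrals. This amount is finite because $u\in L^2$. Cancelling it leaves
\[
\tfrac14\int_{r>\epsilon}r^{-2}|\chi u|^2\le C_u .
\]
Thus $\chi u/r\in L^2$. Now use $\psi_\epsilon=\min\bigl((r/\epsilon-1)_+,1\bigr)$ in \eqref{eq:two}. Since $|\psi_\epsilon'|\le2/r$, the forms $\chi\psi_\epsilon u$ are bounded in $H^1_0$. They converge to $\chi u$ in $L^2$, so $\chi u\in H^1_0$.
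\end{proof}

\subsection{Failure of essential self-adjointness}

A model solution need not lie in the maximal domain for $g$, because we control no derivatives of $g$. We use Stokes' theorem instead, to find a boundary value which compactly supported forms cannot reproduce.

\begin{proof}[Proof of necessity in Theorem \ref{thm:main}]
Suppose that $\Delta$ is essentially self-adjoint on $p$-forms and that $\nu_p(Z,k)<1$ for some type. The manifold $Z$ is orientable because $M$ is. The Hodge star intertwines the Laplacians in degrees $p$ and $n-p$. By Poincar\'e duality and $c_{f-q}=-c_q$, replacing $p$ by $n-p$ exchanges the two sets in \eqref{eq:nu}. So we may assume that for some $q$
\[
H^q(Z)\neq0,\qquad0\le p-q\le b,\qquad |c_q-\tfrac12|<1 .
\]
Then $c=c_q$ satisfies either $c=0$ or $\frac12<c<\frac32$.

\emph{Step 1: test forms.} Work in a chart of depth one and type $(Z,k)$. Let $g_0$ be the metric frozen at $y=0$, and take $h(0)$ to be Euclidean. Choose a $\kappa(0)$-harmonic $q$-form $\alpha$ of unit norm and a multi-index $I$ of length $p-q$. Choose $\varphi\in C_c^\infty([0,\infty)\times\R^b)$, independent of $x$ near $x=0$, with $\int\varphi(0,y)^2dy=1$. For small $t>0$ put $\varphi_t=\varphi(x/t,y/t)$ and
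\[
v_0=t^{-c-(b+1)/2}\varphi_t\,dy_I\wedge\alpha,\qquad
\theta=t^{c-(b+1)/2}\varphi_t\,dy_{I^c}\wedge\star_Z\alpha .
\]
By Stokes' theorem,
\begin{equation}\label{eq:stokes}
t\int_Md(v_0\wedge\theta)=\pm1 .
\end{equation}
The radial densities in the squared $g_0$-norms of $v_0$ and $\theta$ are $x^{2c}dx$ and $x^{-2c}dx$ respectively. On $v_0$, the operator $\delta_0$ acts only in $y$, and $\Delta_0$ acts on the coefficient as $-\p_x^2-2cx^{-1}\p_x-\sum\p_{y_i}^2$. Put
\[
\sigma_0=t\delta_0v_0,\qquad F_0=(1+t^2\Delta_0)v_0 .
\]
By scaling, the $g_0$-norms of $v_0$, $t\,dv_0$, $\sigma_0$, $t\,d\sigma_0$ and $F_0$ are finite and independent of $t$. On their supports, $|g-g_0|\to0$ uniformly as $t\to0$.

\emph{Step 2: approximation.} By essential self-adjointness, $1+t^2\Delta$ maps the compactly supported smooth $p$-forms onto a dense subspace of $L^2$. Choose such a form $v$ so that $F=(1+t^2\Delta)v$ satisfies $\|F-F_0\|\le t$, and put $\sigma=t\delta v$. We have
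\begin{equation}\label{eq:apriori}
\|v\|^2+2t^2Q(v)+t^4\|d\delta v\|^2+t^4\|\delta dv\|^2=\|F\|^2\le C .
\end{equation}
So if $\xi=v-v_0$ and $\zeta=\sigma-\sigma_0$, then $\xi$, $t\,d\xi$, $\zeta$ and $t\,d\zeta$ are bounded in $L^2$. Integration by parts gives
\[
\la\sigma,\zeta\ra=\la v,t\,d\zeta\ra,\qquad
\la F,\xi\ra=\la v,\xi\ra+\la t\,d\sigma,\xi\ra+\la t\,dv,t\,d\xi\ra .
\]
The same identities hold for $v_0,\sigma_0,F_0$ in the $g_0$ inner product. To see this, integrate over $\{x\ge\epsilon\}$. The boundary terms contain $\iota_{\p_x}v_0$ or $\iota_{\p_x}dv_0$, which vanish for small $\epsilon$. Replacing the $g_0$ inner product by that of $g$ in these identities costs $o(1)$ as $t\to0$. Subtracting, we find
\[
\|\zeta\|^2=\la\xi,t\,d\zeta\ra+o(1),\qquad
\|\xi\|^2+\la t\,d\zeta,\xi\ra+\|t\,d\xi\|^2=o(1).
\]
Hence the function $A=|\xi|+t|d\xi|$ tends to $0$ in $L^2$.

\emph{Step 3: contradiction.} Put $B=|\theta|+t|d\theta|$. Since $\int_Md(v\wedge\theta)=0$, equation \eqref{eq:stokes} gives
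\begin{equation}\label{eq:AB}
1\le C\int_MAB .
\end{equation}
If $c=0$, then $B$ is bounded in $L^2$, and we have a contradiction.

Let $\frac12<c<\frac32$. We claim that $(t/x)A$ is bounded in $L^2(\supp\theta)$. For the contribution of $v_0$ this follows by scaling, since $c>\frac12$. For that of $v$, apply \eqref{eq:hardy} in degrees $p$ and $p+1$ to $\chi v$ and $\chi\,dv$, with $\chi$ a fixed cutoff equal to $1$ near the center. Then use \eqref{eq:apriori} and $Q(dv)=\|\delta dv\|^2$.

For $0<\epsilon<1$, scaling gives $\|(x/t)B\|_{L^2(x<\epsilon t)}\le C\epsilon^{3/2-c}$ and $\|B\|_{L^2(x>\epsilon t)}\le C_\epsilon$. Therefore
\[
\int_MAB\le C\epsilon^{3/2-c}+C_\epsilon\|A\| .
\]
Letting $t\to0$ and then $\epsilon\to0$ contradicts \eqref{eq:AB}.
\end{proof}

\subsection{Spectral theory}

For open $W\subset M$, let $L_W$ be the Friedrichs extension of $\Delta$ on $W$, and let $N_W(\lambda)$ be the rank of its spectral projection onto $[0,\lambda^2)$. Let $e_\lambda(w)$ be the trace at $(w,w)$ of the kernel of the corresponding projection for $L=L_M$. Thus $N(\lambda)=\int_Me_\lambda\dVol$. The next two lemmas do not require $X$ to be compact.

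\begin{lemma}\label{lem:count}
The center of any chart has a neighborhood $U$ with the following property. For each $i$ and $\lambda^{-1}\le a\le1$, the set $W=U\cap M\cap\{x_i<a\}$ satisfies
\[
N_W(\lambda)\le C\lambda^{n-f_i}a\,(1+\lambda a^{k_i})^{f_i}.
\]
\end{lemma}

\begin{proof}
Let $g_0$ be the metric frozen at $y=0$, with $h(0)$ Euclidean. Choose $U\subset\{x_j<1,\ |y_l|<1\text{ for all }j,l\}$ so that \eqref{eq:hardy} holds for some $\nu>0$ and $|g-g_0|\le\epsilon$ on $U$. Here $\epsilon$ is small depending only on $n$. Let $\Omega\subset\Omega_\infty$ be given by $x_i<2a$ and by $x_j<2$, $|y_l|<2$ for all $j,l$. Put $\mu=K\lambda$, with $K\ge1$ a large constant, and
\[
\rho=\min_{j,l}\bigl(\mu^{-1},\ x_j,\ 2a-x_i,\ 2-x_j,\ 2-|y_l|\bigr).
\]
This is a weight on $(\Omega,g_0)$, and $\rho^{-1}\le\mu+\sum x_j^{-1}$ on $W$.

Let $S$ be a space of smooth $p$-forms, compactly supported in $W$, on which $Q(u)\le\lambda^2\|u\|^2$. For $u\in S$, inequality \eqref{eq:hardy} gives $\|u/\rho\|_0\le2\mu\|u\|_0$ if $K$ is large. Apply Lemma \ref{lem:compare} on $\Omega$ with $F=u$ and $\Lambda=\mu^2$. Both $\|\rho u\|_0$ and $E$ are at most $\|u\|_0/\mu$, so
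\[
\|u\|_0^2\le2\mu E\|u\|_0+4C_n\epsilon\|u\|_0^2 .
\]
With $8C_n\epsilon\le1$ this says $\la u,(L_0+\mu^2)^{-1}u\ra_0\ge\|u\|_0^2/(16\mu^2)$. Hence the spectral projection of $L_0$ onto $[0,16\mu^2]$ is injective on $S$.

By \eqref{eq:modelcoercive}, for a fixed $\Lambda$ and all compactly supported $u$ on $\Omega$,
\[
CQ_0^\Lambda(u)\ge\|\nabla_{x,y}\hat u\|^2+a^{-2k_i}\|\eth_{Z_i}\hat u\|^2+\sum_{j\ne i}\|\eth_{Z_j}\hat u\|^2 .
\]
The right side separates into Dirichlet Laplacians on intervals and Hodge-Laplacians on closed manifolds. By min-max, the rank of the projection above is at most $C(\lambda a)(1+\lambda a^{k_i})^{f_i}\lambda^{n-1-f_i}$. This bounds $\dim S$, and hence $N_W(\lambda)$.
\end{proof}

\begin{lemma}\label{lem:thin}
Let $U'$ be open and relatively compact in the neighborhood $U\subset X$ of Lemma \ref{lem:count}. For $\lambda^{-1}\le a\le\frac12$,
\begin{equation}\label{eq:thin}
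\int_{U'\cap\{x_i<a\}}e_\lambda\dVol\le C\lambda^{n-f_i}a\,(1+\lambda a^{k_i})^{f_i}.
\end{equation}
\end{lemma}

\begin{proof}
Let $A=U'\cap M\cap\{x_i<a\}$ and $W=U\cap M\cap\{x_i<2a\}$. Then $\dist(A,M\setminus W)>\epsilon a\ge\epsilon/\lambda$ for a fixed $\epsilon>0$. Choose an even Schwartz function $\varphi\ge0$, with $\varphi\ge1$ on $[-1,1]$, whose Fourier transform is supported in $(-\epsilon,\epsilon)$. By Lemma \ref{lem:speed} and Fourier inversion, $\varphi(\sqrt L/\lambda)$ and $\varphi(\sqrt{L_W}/\lambda)$ agree on forms supported in $A$. Therefore
\[
\int_Ae_\lambda\dVol\le\Tr\bigl(1_A\varphi(\sqrt L/\lambda)1_A\bigr)\le\Tr\varphi(\sqrt{L_W}/\lambda)\le C\sum_{j\ge0}2^{-j(n+1)}N_W(2^j\lambda).
\]
Now apply Lemma \ref{lem:count}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:weyl}]
Put $R_\lambda=|e_\lambda-\Theta_{n,p}\lambda^n|$. By the local Weyl law, Theorem \ref{thm:localweyl}, we have $R_\lambda=O(\lambda^{n-1})$ uniformly on compact subsets of $M$. Finitely many sets $U'$ as in Lemma \ref{lem:thin} cover $X\setminus M$, so it suffices to estimate $\int_{U'}R_\lambda$.

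For fixed $a$, the part of $U'$ where all $x_i\ge a$ is relatively compact in $M$. The set $U'\cap\{x_i<a\}$ has volume $O(a^{k_if_i+1})$. So \eqref{eq:thin} shows that $\int_{U'}R_\lambda$ is finite for large $\lambda$, and that
\[
\limsup_{\lambda\to\infty}\lambda^{-n}\int_{U'}R_\lambda\le C\sum_ia^{k_if_i+1}.
\]
Thus the spectrum is discrete, and letting $a\to0$ gives Weyl's law.

Now let $g$ be conormal, and put $\varrho=\min_ix_i^{k_i}$. Taking $a=\lambda^{-1/k_i}$ in \eqref{eq:thin} and in the volume bound gives
\begin{equation}\label{eq:thinR}
\int_{U'\cap\{\lambda\varrho<1\}}R_\lambda\le C\sum_i\lambda^{n-f_i-1/k_i}=o(\lambda^{n-1}).
\end{equation}
Near a point $w\in U'\cap M$ use the coordinates
\[
\frac{x_i-x_i(w)}{\varrho(w)},\qquad\frac{y-y(w)}{\varrho(w)},\qquad\frac{x_i(w)^{k_i}(z_i-z_i(w))}{\varrho(w)} .
\]
On a ball of fixed radius in these coordinates, the metric $\varrho(w)^{-2}g$ is uniformly positive and has all derivatives bounded, independently of $w$. This follows from conormality and $\varrho\le x_i^{k_i}\le x_i$. Theorem \ref{thm:localweyl} for the rescaled metric gives
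\begin{equation}\label{eq:thickR}
R_\lambda(w)\le C\lambda^{n-1}/\varrho(w)\qquad\text{if }\lambda\varrho(w)\ge1 .
\end{equation}
The volume density is comparable to $\prod x_i^{k_if_i}$, and each $f_i\ge1$. So $1/\varrho$ is integrable, and \eqref{eq:weyl} follows.
\end{proof}

\subsection{Moduli space and its harmonic forms}

Each point of $\overline\MM_{\gamma,\ell}$ has a neighborhood $P/G$. Here $P$ is a connected complex manifold with a normal crossing divisor, possibly empty, and $G$ is a finite group acting effectively by biholomorphisms. The complement $P^\circ$ of the divisor is locally Teichm\"uller space, and $G$ acts on it by Weil-Petersson isometries.

At a point where $m$ branches of the divisor meet, write their holomorphic defining functions as $\exp(-1/s_j+i\theta_j)$, and let $y$ be the remaining coordinates. Melrose and Zhu \cite[Theorem 2]{MZ} (see also \cite{MS}) prove that
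\[
g_{WP}=c\sum_{j=1}^m\Bigl(\frac{ds_j^2}{s_j}+s_j^3\,d\theta_j^2\Bigr)+g',\qquad g'(\p_{\theta_j},\cdot)=O(s_j^4).
\]
Here $c>0$ is a normalizing constant. The tensor $g'$ is Hermitian, is polyhomogeneous with integer powers of the $s_j$ and logarithms, and restricts at $s=0$ to the Weil-Petersson metric $h(y)$ of the stratum.

Put $x_j=2\sqrt{cs_j}$, and let $J$ be the complex structure. Then $x_j^{-3}\p_{\theta_j}$ and $\p_{x_j}$ are constant multiples of $s_j^{-3/2}\p_{\theta_j}$ and $s_j^{-3/2}J\p_{\theta_j}$. So the coefficients of $g'-h$ in the frame $\p_{x_j}$, $x_j^{-3}\p_{\theta_j}$, $\p_y$ are polyhomogeneous and $O(r)$. Thus \emph{$P$ is a non-compact crossing cusp edge space of type $(S^1,3)$ whose metric is Dini and conormal}. This is all we use. For the Dini property, and hence for self-adjointness, the earlier expansions of Yamada \cite{Ya} and Wolpert \cite{Wo} already suffice.

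\begin{proof}[Proof of Theorem \ref{thm:moduli}]
\emph{Self-adjointness.} The type $(S^1,3)$ satisfies \eqref{eq:alldegrees}. Let $u\in L^2$ solve $(\Delta+1)u=0$. Take a finite partition of unity on $\overline\MM_{\gamma,\ell}$ whose members $\chi$ lift to invariant cutoffs on the spaces $P$. By Theorem \ref{thm:local}, the lift of $\chi u$ lies in $H^1_0(P^\circ)$. Averaging an approximating sequence over $G$ shows that $\chi u\in H^1_0(\MM_{\gamma,\ell})$. So $u\in H^1_0$, and $u=0$ as in the introduction.

\emph{Spectrum.} Work over a small relatively compact subset of $P$, with $\lambda$ large. Define $\varrho$ as above, or put $\varrho=1$ near a point off the divisor. Let $\wt L$ and $\wt e_\lambda$ be the Friedrichs extension and spectral function of $P^\circ$. Let $\wt K$ be the kernel of $\varphi(\wt L^{1/2}/\lambda)$, with $\varphi$ as in Lemma \ref{lem:thin}. By Lemma \ref{lem:speed}, the kernel of $\varphi(\sqrt L/\lambda)$ on moduli space lifts to the sum of the $G$-translates of $\wt K$ in one variable. Since $\wt K$ is nonnegative as an operator and commutes with $G$, Cauchy-Schwarz gives
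\[
e_\lambda(w)\le|G|\tr\wt K(w,w)\le C\sum_{j\ge0}2^{-j(n+1)}\,\wt e_{2^j\lambda}(w).
\]
So \eqref{eq:thin} and \eqref{eq:thinR} hold for $e_\lambda$. By \eqref{eq:thickR} for $\wt e_\lambda$, we also have $e_\lambda\le C\lambda^n$ where $\lambda\varrho\geq1$.

Let $\varrho'(w)$ be the minimum of $\varrho(w)$ and the displacements $\dist(w,\tau w)$ for $1\ne\tau\in G$. The ball of radius $\varrho'(w)/2$ about $w$ embeds in the quotient. If $\lambda\varrho'\ge1$, apply Theorem \ref{thm:localweyl} at scale $\varrho'$. If $\lambda\varrho'<1\le\lambda\varrho$, use $e_\lambda\le C\lambda^n$. In both cases $R_\lambda\le C\lambda^{n-1}/\varrho'$. It remains to show that $1/\varrho'$ is integrable.

Cover the region, with bounded overlap, by balls $B$ with centers $w$ and radii $\epsilon\varrho(w)$, where $\epsilon$ is small and fixed. Recall that the geometry is uniformly bounded at scale $\varrho(w)$. Suppose $\tau\neq1$ moves some point of $B$ by less than $\epsilon\varrho(w)$. Then the orbit of $w$ under the powers of $\tau$ lies in the convex ball of radius $3|G|\epsilon\varrho(w)$ about $w$, and its center of mass is fixed by $\tau$. In normal coordinates at this fixed point, $\tau$ is a nontrivial unitary map of order at most $|G|$. Its displacement is therefore at least $|\zeta|/C$ for some unitary complex coordinate $\zeta$. Since $1/|\zeta|$ is locally integrable on $\mathbb C$, the mean over $B$ of the reciprocal displacement is $O(1/\varrho(w))$. For all other $\tau\ne1$ this bound is immediate. Hence $\int_B1/\varrho'\le C\int_B1/\varrho$, and summing over $B$ proves integrability. This gives discreteness and \eqref{eq:weyl}.

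\emph{Harmonic forms.} An $L^2$ solution of $\Delta u=0$ lies in the domain of the unique self-adjoint extension, which is the Friedrichs extension. So $Q(u)=0$, and $du=\delta u=0$. The operator $d_{\max}^*d_{\max}+d_{\max}d_{\max}^*$ is a self-adjoint extension of $\Delta$, so it is the same operator. Its spectrum is discrete in every degree. Hence $d_{\max}$ has closed range, and the kernel of $\Delta$ is isomorphic to the $L^2$-cohomology. The Weil-Petersson $L^2$-cohomology of $\MM_{\gamma,\ell}$ is $H^*(\overline\MM_{\gamma,\ell})$ by \cite{Sa,JZ}.
\end{proof}

\appendix

\section{The wave equation and the local Weyl law}

We record the two standard facts used above. Here $L$ is the Friedrichs extension of the Hodge-Laplacian on $p$-forms on a Riemannian manifold or orbifold $M$, possibly incomplete.

\begin{lemma}\label{lem:speed}
Let $W\subset M$ be open, and let $u$ be a compactly supported smooth $p$-form with $\dist(\supp u,M\setminus W)>T$. Then $\cos(t\sqrt L)u=\cos(t\sqrt{L_W})u$ for $|t|\le T$.
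\end{lemma}

\begin{proof}
Let $u_t=\cos(t\sqrt L)u$, and let $\phi$ be bounded with $|d\phi|\le s$. Multiplication by $e^\phi$ preserves $H^1_0$, so we may pair the wave equation with $e^\phi\p_tu_t$. It follows that $\mathcal E(t)=\int e^\phi(|\p_tu_t|^2+|\eth u_t|^2)$ satisfies $|\mathcal E'|\le s\mathcal E$. Take $\phi=s\min(\dist(\cdot,\supp u),2T)$ and let $s\to\infty$. This shows that $u_t$ is supported within distance $|t|$ of $\supp u$ for $|t|\le T$.

Multiplying by a Lipschitz function supported in $W$ and equal to $1$ on that set, we see that $u_t\in H^1_0(W)$. So $u_t$ solves the wave equation for $L_W$ with the same initial data, and uniqueness finishes the proof.
\end{proof}

\begin{theorem}[Avakumovi\'c, Levitan, H\"ormander]\label{thm:localweyl}
Suppose that $w$ is the center of a smooth coordinate ball of radius $r_0$ in $M$. Then
\[
|e_\lambda(w)-\Theta_{n,p}\lambda^n|\le C\lambda^{n-1}\qquad(\lambda\ge1),
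\]
where $C$ depends only on $n$, on $r_0$, and on bounds in that ball for $g$, $g^{-1}$ and finitely many derivatives of $g$.
\end{theorem}

See \cite{H1} and \cite[\S\S17.4--17.5]{H2}, and \cite{LS} for Laplace type operators on vector bundles. The dependence of $C$ is part of the usual proof. By Lemma \ref{lem:speed}, the kernel of $\cos(t\sqrt L)$ at $(w,w)$ depends for small $|t|$ only on the metric in the ball, where it is given by the Hadamard parametrix. The Fourier Tauberian theorem uses only this short-time information and the monotonicity of $e_\lambda(w)$.

\end{document}
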